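\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}

\title{A Short Proof for Streaming Submodular Maximization\\ under a $k$-Set System Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haba, Kazemi, Feldman and Karbasi proved that a non-negative submodular function can be maximized in one pass over a stream to within a factor of $O(k^2\log k)$ under a $k$-set system constraint, and $O(k\log k)$ under a $k$-extendible constraint. In this paper, we give a short and self-contained proof of both results. It analyzes one deterministic algorithm that calls no offline approximation algorithm, guesses no parameter, and treats monotone and non-monotone objectives alike. The proof also yields somewhat more than the original statements. The ratios are $36k^2$ and $36k\lceil\log_2(k+1)\rceil$, respectively, and the algorithm stores only $O(\rho\log(2\rho))$ elements, where $\rho$ is the (unknown) size of a largest feasible set.
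\end{abstract}

\section{Introduction}\label{sec:intro}

Submodular functions describe objectives with diminishing returns, such as the coverage or the diversity of a summary of a data set. Formally, a function $f\colon 2^{\cN}\to\mathbb{R}_{\ge 0}$ on a finite ground set $\cN$ is \textbf{submodular} if
\[
f(A\cup\{u\})-f(A)\ \ge\ f(B\cup\{u\})-f(B)
\qquad\text{whenever } A\subseteq B\subseteq\cN \text{ and } u\in\cN\setminus B .
\]
We assume neither that $f$ is monotone nor that $f(\varnothing)=0$. The task is to maximize $f$ over a family $\cI$ of feasible sets. We consider families that are $k$-set systems, as well as the subclass of $k$-extendible systems, which already contains every intersection of $k$ matroids (see Section~\ref{sec:prelim} for the definitions).

Offline, greedy methods approximate this problem to within $k+O(\sqrt{k})$~\cite{FHK17}. In the streaming setting, the elements are shown once, in an adversarial order, and the memory must be nearly linear in the size $\rho$ of a largest feasible set. Such algorithms are also called semi-streaming. The main result of Haba et al.~\cite{HKFK20}, given by the two theorems of their Section~4, is that in this setting one can achieve the ratio $O(k^2\log k)$ for $k$-set systems and $O(k\log k)$ for $k$-extendible systems.

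Their proof has three layers. The first is an algorithm for monotone functions, which sorts elements into buckets by marginal value and merges the buckets at the end. The merge is analyzed by two inductions, one per class of constraints. The second layer handles non-monotone functions by chaining four copies of this algorithm and running the offline algorithm of~\cite{FHK17} on the elements each copy retains. The third layer consists of two further algorithms, which remove the need to know $\rho$ and the largest value of a singleton in advance. With these in place, $O(\rho(\log\rho+\log k)^2)$ elements are stored.

In this paper, we keep the buckets and replace each layer of the argument by a direct calculation.
\begin{itemize}
\item Every stored element gets one of two colors, and an arriving element is weighted by the larger of its marginal values with respect to the two color classes. One telescoping sum then reduces the problem to a statement about weights. This replaces the chain of copies and the offline algorithm.
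\item The reduction remains valid when stored elements are deleted. We can therefore simply empty the buckets that have become too light, and no parallel guesses are needed.
\item The merge is analyzed by exchanging the order of a double sum. This replaces both inductions, and it saves the factor $\log k$ for $k$-set systems.
\end{itemize}
The result is Theorem~\ref{thm:main}, which gives the ratios $36k^2$ and $36k\lceil\log_2(k+1)\rceil$ with $O(\rho\log(2\rho))$ stored elements. Like the algorithm of~\cite{HKFK20}, ours is deterministic and runs in polynomial time. Its analysis relies on no outside result beyond the equivalence of the two usual definitions of submodularity.

\paragraph{Paper Structure.} Section~\ref{sec:prelim} defines the constraints and proves a standard fact about their bases. Section~\ref{sec:weights} gives the reduction to weights, and Section~\ref{sec:algorithm} presents and analyzes the algorithm.

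\subsection{Related Work}

For linear objectives, Crouch and Stubbs~\cite{CS14} ran one greedy solution per weight level and merged these solutions from heavy to light, obtaining the ratio $(1+\varepsilon)k^2$ for $k$-set systems. Feldman and Haba~\cite{FH19} obtained $O(k\log k)$ for $k$-extendible systems by splitting the levels into $O(\log k)$ residue classes. Haba et al.~\cite{HKFK20}, whose work is the closest to ours, carried this scheme over to submodular objectives. We take from these papers the buckets, the merge by residue classes, and the use of a greedy base of the stream as a proxy for $\rho$. Our summation for the merge follows the classical analysis of the greedy algorithm~\cite{J76,KH78}. Fixing the weight of an element to be its marginal value on arrival goes back to Chakrabarti and Kale~\cite{CK15}, and low levels are discarded during the pass also in the matroid algorithm of Feldman et al.~\cite{FLNSZ22}.

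Handling non-monotonicity with disjoint sets that compete for elements is likewise a known idea. It was used offline by Kuhnle~\cite{K19}, Han et al.~\cite{HCCW20} and Feldman et al.~\cite{FHK23}. Chen and Kuhnle~\cite{CK23} used it in a stream under a cardinality constraint, and they cope with deletions through a subroutine for unconstrained maximization. Our contribution lies in the way the pieces are combined. The two colors share a single family of buckets and a single weight function, so that the constraint and the deletions can be analyzed without any reference to $f$.

Buchbinder et al.~\cite{BFLS26} list the ratios of~\cite{HKFK20} as the best known for submodular objectives under adversarial order. They also prove that semi-streaming algorithms that store elements explicitly cannot achieve the ratio $o(k^2)$ for $k$-set systems, even for linear objectives. Hence, our bound for $k$-set systems is optimal up to a constant factor among such algorithms. Under random arrival order, ratios of $O(k)$ are possible~\cite{BFLS26,A26}. Finally, Cui et al.~\cite{CHTHLL22} studied streams under a $k$-set system combined with knapsack constraints, and their method applies also to a $k$-set system alone. We did not have access to the text of that paper, so we have not compared our proof with theirs, and we claim no priority for the bound $O(k^2)$ itself.

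\section{Preliminaries and Notation}\label{sec:prelim}

We write $A+u$ for $A\cup\{u\}$ and $f(u\mid A)$ for $f(A+u)-f(A)$. Given weights $w(u)$, we let $w(A)=\sum_{u\in A}w(u)$. Recall that submodularity is equivalent to the inequality $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq\cN$.

Throughout, $\cI\subseteq 2^{\cN}$ is non-empty and closed under taking subsets, and its members are called \emph{independent}. A \emph{base} of a set $Z\subseteq\cN$ is an inclusion-wise maximal independent subset of $Z$. Let $k\ge1$ be an integer.

\begin{definition}
The pair $(\cN,\cI)$ is a \emph{$k$-set system} if $|B'|\le k|B|$ whenever $B$ and $B'$ are bases of the same set.
\end{definition}

\begin{definition}[\cite{M06}]\label{def:extendible}
The pair $(\cN,\cI)$ is \emph{$k$-extendible} if, whenever $S\subseteq T\in\cI$, $u\notin T$ and $S+u\in\cI$, some $Y\subseteq T\setminus S$ with $|Y|\le k$ satisfies $(T\setminus Y)+u\in\cI$.
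\end{definition}

Algorithms access $f$ and $\cI$ through oracles. An element $u$ with $\{u\}\notin\cI$ can be discarded on arrival, so we assume that all singletons are independent and that $\cN\neq\varnothing$.

To \emph{offer} an element $u$ to an independent set $B$ means to add $u$ to $B$ if $B+u\in\cI$, and to do nothing otherwise. An element that cannot be added to $B$ cannot be added to a superset of $B$ either. Thus, \emph{a set that starts empty and changes only through offers is always a base of the set of elements offered to it}. The next lemma is all we need to know about bases. It is standard (part~(b) appears in~\cite{FH19,HKFK20}), and we include its proof for completeness.

\begin{lemma}\label{lem:base}
Let $B$ be a base of $Z$, and let $X\subseteq Z$ be independent.
\begin{itemize}
\item[(a)] In a $k$-set system, $|X|\le k|B|$.
\item[(b)] In a $k$-extendible system, $|X\setminus B|\le k|B\setminus X|$. In particular, such a system is a $k$-set system.
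\end{itemize}
\end{lemma}
\begin{proof}
For (a), extend $X$ to a base of $Z$. For (b), start with $T=X$ and insert the elements of $B\setminus X$ into $T$ one by one, each time applying Definition~\ref{def:extendible} with $S=T\cap B$. Each insertion keeps $T$ independent by removing at most $k$ elements, none of them in $B$. At the end $B\subseteq T\subseteq Z$, and so $T=B$. Hence, the $|B\setminus X|$ insertions removed all of $X\setminus B$, which proves the inequality. Adding $|X\cap B|$ to both of its sides gives $|X|\le k|B|$.
\end{proof}

\section{From Non-monotone Submodular Objectives to Weights}\label{sec:weights}

Consider any algorithm that maintains a set $E$ of elements, such that an element may enter $E$ only upon its arrival, but may be deleted at any later time. We equip the algorithm with the following rule, which gives each element a color and a weight once and for all.

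\begin{quote}
\textbf{Weighting rule.} When $u$ arrives, and before $E$ is changed, let $A_c(u)$ be the set of elements of color $c\in\{1,2\}$ currently in $E$, and let
\[
m(u)=\max\{f(u\mid A_1(u)),\ f(u\mid A_2(u))\}.
\]
The \emph{color} of $u$ is the first $c$ attaining this maximum. The \emph{weight} of $u$ is $w(u)=2^{\lfloor\log_2 m(u)\rfloor}$ if $m(u)>0$, and $w(u)=0$ otherwise. An element of weight $0$ may not enter $E$.
\end{quote}

Thus, $m(u)\le 2w(u)$ for every element $u$, and $w(u)\le m(u)$ if $u$ enters $E$. We denote by $X^{(c)}$ the set of elements of color $c$ in a set $X$, and by $\hat E$ the set of all elements that ever enter $E$. The following lemma is the only place where submodularity is used.

\begin{lemma}\label{lem:weights}
For every subset $T$ of the final set $E$ and every $O\subseteq\cN$,
\begin{itemize}
\item[(a)] $f(T^{(1)})+f(T^{(2)})\ \ge\ 2f(\varnothing)+w(T)$, and
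\item[(b)] $f(O)\ \le\ 2f(\varnothing)+2w(\hat E)+4w(O)$.
\end{itemize}
\end{lemma}
\begin{proof}
For any set $X$, let $X_{<u}$ consist of the elements of $X$ that arrive before $u$. Then
\begin{equation}\label{eq:telescope}
f(X)=f(\varnothing)+\sum_{u\in X}f(u\mid X_{<u}).
\end{equation}

For (a), take $X=T^{(c)}$. Its elements are never deleted, so $X_{<u}\subseteq A_c(u)$. Therefore, every $u\in X$ obeys $f(u\mid X_{<u})\ge f(u\mid A_c(u))=m(u)\ge w(u)$. It remains to add up~\eqref{eq:telescope} for the two colors.

For (b), take $X=O\cup\hat E^{(c)}$. Now $X_{<u}\supseteq A_c(u)$. Therefore, every $u\in X$, whatever its own color, obeys $f(u\mid X_{<u})\le f(u\mid A_c(u))\le m(u)\le 2w(u)$. The sets $O\cup\hat E^{(1)}$ and $O\cup\hat E^{(2)}$ intersect exactly in $O$, so submodularity, non-negativity and~\eqref{eq:telescope} give
\[
f(O)\ \le\ f(O\cup\hat E^{(1)})+f(O\cup\hat E^{(2)})\ \le\ 2f(\varnothing)+2w(\hat E)+4w(O).\qedhere
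\]
\end{proof}

It therefore suffices to find an independent set $T\subseteq E$ whose weight is comparable to $w(\hat E)$ and to the weight of every independent set. The better of the two color classes of $T$ is then a good solution.

\section{The Algorithm for $k$-Set Systems and $k$-Extendible Systems}\label{sec:algorithm}

Our algorithm appears as Algorithm~\ref{alg:main}. For every integer $i$, it has a \emph{bucket} $E_i$, which is an independent set of elements of weight $2^i$, of either color. Only the non-empty buckets are kept in memory, and the set $E$ of Section~\ref{sec:weights} is their union. A bucket is emptied when $2^i$ falls below a threshold $\theta$. The threshold depends on the largest weight $W$ seen so far and on the size of a base $G$ of the elements seen so far. The set $G$ serves only to define $\theta$, and membership in it has no bearing on membership in $E$.

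After the pass, the buckets are merged greedily, separately for each residue class of $i$ modulo $h$. We use $h=1$ for $k$-set systems and $h=\lceil\log_2(k+1)\rceil$ for $k$-extendible systems.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Two-Colored Buckets}\label{alg:main}
\textbf{Input:} an integer $h\ge1$.\;
Let $G\gets\varnothing$ and $W\gets0$, and let all the buckets be empty.\;
\For{each arriving element $u$}{
  Offer $u$ to $G$.\;
  Compute the color and the weight of $u$ by the weighting rule, with $E=\bigcup_i E_i$.\;
  Let $W\gets\max\{W,w(u)\}$ and $\theta\gets W/(2|G|)^3$.\;
  Empty every bucket $E_i$ with $2^i<\theta$.\;
  \lIf{$w(u)>0$ and $w(u)\ge\theta$}{offer $u$ to the bucket $E_{\log_2 w(u)}$.}
}
\For{$j=0$ \KwTo $h-1$}{
  Let $T_j\gets\varnothing$, and offer to $T_j$ the elements of $\bigcup_{i\equiv j\ (\mathrm{mod}\ h)}E_i$ in order of non-increasing weight.\;
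}
\Return a set $S$ of largest $f$ value among the sets $T_j^{(c)}$, for $0\le j<h$ and $c\in\{1,2\}$.\;
\end{algorithm}

The first element enters $G$, so $\theta$ is well defined. The output is independent because every $T_j$ is. We first bound the memory.

\begin{lemma}\label{lem:space}
Algorithm~\ref{alg:main} stores $O(\rho\log(2\rho))$ elements.
\end{lemma}
\begin{proof}
After every iteration, each non-empty bucket $E_i$ obeys $W/(2\rho)^3\le\theta\le 2^i\le W$, so there are at most $3\log_2(2\rho)+1$ such buckets. Each of them, like $G$, has at most $\rho$ elements. The sets $T_j$ are disjoint subsets of $E$.
\end{proof}

From now on, $(\cN,\cI)$ is a $k$-set system, and $E$ and $E_i$ denote the final sets unless we say otherwise. The next lemma shows that $E$ retains enough weight. The reason is that an element either is too light to matter, or meets a bucket that is never emptied again.

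\begin{lemma}\label{lem:retain}
We have $w(\hat E)\le(1+\frac k2)\,w(E)$, and $w(O)\le\frac{3k}{2}\,w(E)$ for every $O\in\cI$.
\end{lemma}
\begin{proof}
Let $W^*$ be the largest weight of any element. We may assume $W^*>0$ and disregard the elements of weight $0$. \emph{Phase $g$} consists of the iterations in which $|G|=g$ when $\theta$ is computed. An element $u$ arriving in phase $g$ is \emph{heavy} if $w(u)\ge W^*/(2g)^3$, and \emph{light} otherwise.

\emph{Heavy elements.} Since $|G|$ never decreases and $W\le W^*$, a heavy element $u$ has $w(u)\ge\theta$ in its own iteration and in all later ones. So $u$ is offered to its bucket, and this bucket is not emptied afterwards. It follows that the heavy elements of $\hat E$ lie in $E$, and that $E_i$ is a base of a set containing all the heavy elements of weight $2^i$. By Lemma~\ref{lem:base}(a), the heavy elements of $O$ weigh at most $\sum_i 2^i\cdot k|E_i|=k\,w(E)$. Moreover, an element of weight $W^*$ is heavy, so its bucket ends up non-empty, and $W^*\le w(E)$.

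\emph{Light elements.} Let $X$ be either $O$ or $\hat E$, and let $X_{g,i}$ be the set of its elements that arrive in phase $g$ and have weight $2^i$. This set is independent. For $X=O$ this is clear. For $X=\hat E$, note that $\theta$ does not decrease within a phase, so a bucket is never emptied between two insertions made in the same phase. Hence, at some moment, all of $X_{g,i}$ lies in one bucket.

At the end of phase $g$, the set $G$ has size $g$ and is a base of the elements seen so far. Thus, $|X_{g,i}|\le kg$ by Lemma~\ref{lem:base}(a). As the powers of two below any $x>0$ sum to less than $2x$, the light elements of $X$ weigh at most
\[
\sum_{g\ge1}kg\cdot\frac{2W^*}{(2g)^3}\ =\ \frac{kW^*}{4}\sum_{g\ge1}\frac1{g^2}\ \le\ \frac k2\,w(E).
\]
Adding the bounds for the heavy and the light elements proves both claims.
\end{proof}

We now turn to the merge. In a $k$-extendible system, a selected element is responsible for at most $k$ rejections. If the weights in a residue class are more than a factor of $k$ apart, then it can pay for all of them.

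\begin{lemma}\label{lem:merge}
We have $w(E)\le\lambda\cdot\max_j w(T_j)$, where
\begin{itemize}
\item[(a)] $\lambda=2k$ if $h=1$, and
\item[(b)] $\lambda=2h$ if $(\cN,\cI)$ is $k$-extendible and $2^h\ge k+1$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $j$. For an integer $i\equiv j\pmod h$, let $B_i=\{v\in T_j: w(v)\ge 2^i\}$. This is the set $T_j$ at the moment when all offers of weight at least $2^i$ have been made, so it is a base of a set that contains the independent set $E_i$.

For (a), Lemma~\ref{lem:base}(a) gives $|E_i|\le k|B_i|$, and hence
\[
w(E)=\sum_i 2^i|E_i|\ \le\ k\sum_i 2^i|B_i|\ =\ k\sum_{v\in T_0}w(v)\left(1+\tfrac12+\tfrac14+\dotsb\right)\ =\ 2k\,w(T_0).
\]

For (b), Lemma~\ref{lem:base}(b) gives $|E_i\setminus T_j|\le k|B_i\setminus E_i|$. An element $v\in T_j$ lies in $B_i\setminus E_i$ exactly when $2^i$ is one of the numbers $2^{-h}w(v),\,2^{-2h}w(v),\dotsc$. Hence,
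\[
\sum_{i\equiv j\ (\mathrm{mod}\ h)}2^i|E_i\setminus T_j|\ \le\ k\sum_{v\in T_j}w(v)\left(2^{-h}+2^{-2h}+\dotsb\right)\ =\ \frac{k}{2^h-1}\,w(T_j)\ \le\ w(T_j).
\]
So the buckets of residue class $j$ weigh at most $2w(T_j)$ in total, and we sum over $j$.
\end{proof}

Putting the lemmata together proves the theorem.

\begin{theorem}\label{thm:main}
For maximizing a non-negative submodular function, Algorithm~\ref{alg:main} achieves the approximation ratio
\begin{itemize}
\item $36k^2$ under a $k$-set system constraint, with $h=1$, and
\item $36k\lceil\log_2(k+1)\rceil$ under a $k$-extendible constraint, with $h=\lceil\log_2(k+1)\rceil$.
\end{itemize}
The algorithm is deterministic, makes one pass in arbitrary order, runs in polynomial time, and stores $O(\rho\log(2\rho))$ elements. It needs no advance knowledge of $\rho$, of $|\cN|$, or of any value of $f$.
\end{theorem}
\begin{proof}
The memory bound is Lemma~\ref{lem:space}. The algorithm makes $O(1)$ oracle queries per arrival, and $|E|+2h$ queries after the pass, and its remaining work is clearly polynomial.

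Let $O$ be an optimal solution, and let $S$ be the output. Applying Lemma~\ref{lem:weights}(b), Lemma~\ref{lem:retain}, Lemma~\ref{lem:merge} and Lemma~\ref{lem:weights}(a), in this order, we get
\begin{align*}
f(O)-2f(\varnothing)\ &\le\ 2w(\hat E)+4w(O)\ \le\ (7k+2)\,w(E)\\
&\le\ 9k\lambda\cdot\max_j w(T_j)\ \le\ 18k\lambda\cdot\bigl(f(S)-f(\varnothing)\bigr).
\end{align*}
Since $f(\varnothing)\ge0$ and $18k\lambda\ge2$, this implies $f(O)\le18k\lambda\cdot f(S)$. Substituting $\lambda=2k$ and $\lambda=2h$ gives the two ratios.
\end{proof}

\section{Conclusion}

We have derived both main guarantees of~\cite{HKFK20} from a single algorithm, using one telescoping sum for the objective and two direct estimates for the weights. The same argument lowers the memory to $O(\rho\log(2\rho))$ elements and gives the ratio $O(k^2)$ for $k$-set systems, matching the lower bound of~\cite{BFLS26}. For $k$-extendible systems, the factor $\log k$ enters only through the choice of one residue class in Lemma~\ref{lem:merge}(b). We do not settle whether it is necessary.

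\end{document}
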